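\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\rlx}{\mathrm{rlx}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakly}{\rightharpoonup}
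\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator*{\argmin}{arg\,min}

\title[Relaxation of bi-level learning schemes]{Relaxation of bi-level learning schemes without Mosco-convergence or uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the relaxation of the upper-level functional in bi-level parameter learning for image denoising. Davoli, Ferreira, Kreisbeck, and Sch\"onberger identified it with an extension defined by Gamma-convergence, assuming that the regularizers Mosco-converge and that the limiting lower-level problems have unique minimizers. We remove both assumptions. For arbitrary weakly lower semicontinuous regularizers on a second countable parameter space, the relaxation is obtained by adding to the loss an explicit defect, which measures the oscillation of recovery sequences. The formula holds for all clean images and for all pairs of regularization weight and noisy images outside countably many Lipschitz hypersurfaces. Exceptional hypersurfaces do occur, but there are none for convex regularizers. We then show that, at a given parameter, the uncorrected extension equals the relaxation for generic data if and only if the Moreau envelopes of the regularizers converge. This condition is strictly weaker than Mosco-convergence in general, and equivalent to it in the convex case.
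\end{abstract}

\maketitle

\section{Introduction}

Variational denoising reconstructs an image from a corrupted version $f\in L^2(\Omega)$ by minimizing the sum of a fidelity term and a regularizer, the best-known instance being the total variation model of Rudin, Osher, \& Fatemi \cite{ROF92}. Bi-level learning selects the regularizer from a family $\{\Rcal_\lambda\}_{\lambda\in\Lambda}$ by comparing the reconstructions with clean training images, see, e.g., \cite{DSV16,DSV17,HKB18}. For one clean image $c$ and a fixed weight $\alpha>0$, the scheme is
\begin{align*}
(\text{Upper-level})\qquad&\text{Minimize}\ \ \Ical(\lambda):=\inf_{w\in K_\lambda}\norm{w-c}^2_{L^2(\Omega)}\ \ \text{over }\lambda\in\Lambda,\\
(\text{Lower-level})\qquad&K_\lambda:=\argmin_{u\in L^2(\Omega)}\ \norm{u-f}^2_{L^2(\Omega)}+\alpha\Rcal_\lambda(u).
\end{align*}
Natural parameter sets are rarely closed, so minimizing sequences may leave $\Lambda$. For learned weights, conditions on the data that prevent this are given in \cite{DSV16,EGS23,DFFI24}. In general, the behavior of minimizing sequences is described by the relaxation $\Ical^{\rlx}$, the lower semicontinuous envelope of $\Ical$ on the closure $\overline\Lambda$.

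Davoli, Ferreira, Kreisbeck, \& Sch\"onberger \cite{DFKS23} proposed a way of computing this envelope. They pass to the weak $\Gamma$-limit in the lower-level problem, denote its set of minimizers by $\overline K_\lambda$, and set $\overline\Ical(\lambda):=\min_{w\in\overline K_\lambda}\norm{w-c}^2_{L^2(\Omega)}$. Their main result \cite[Theorem~2.5]{DFKS23}, stated for $\alpha=1$, is that $\overline\Ical=\Ical^{\rlx}$ provided that
\begin{itemize}
\item[$(i)$] the regularizers Mosco-converge at every point of $\overline\Lambda$, and
\item[$(ii)$] $\overline K_\lambda$ is a singleton for every $\lambda\in\overline\Lambda\setminus\Lambda$.
\end{itemize}
The identity can fail if either hypothesis is omitted \cite[Example~2.7]{DFKS23}. Both are restrictive. Space-dependent parameters may oscillate and destroy $(i)$, see Example~\ref{ex:space}. For nonconvex regularizers and a continuum of boundary points, $(ii)$ may fail for an open set of data.

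To our knowledge, no later work identifies $\Ical^{\rlx}$ in this setting without these hypotheses. The related theory for optimal control \cite{BuD82,BBF93} does not apply, since the loss is not weakly continuous (see the end of \cite[Section~2]{DFKS23}). In bi-level optimization at large, the instability of lower-level solutions is usually handled by changing the problem, either by admitting approximate solutions \cite{LiM97,CLM20} or by a lifted formulation \cite{Roy24}. Generic regularity has been studied for smooth problems in finite dimensions \cite{BLPV25,JHHZ26}.\medskip

In this paper, we compute the relaxation of the original problem without $(i)$ and $(ii)$. Our main result, Theorem~\ref{thm:main}, gives
\begin{equation}\label{eq:intro}
\Ical^{\rlx}(\lambda)=\min_{w\in\overline K_\lambda}\Bigl(\norm{w-c}_{L^2(\Omega)}^2+\Dcal_\lambda(w)\Bigr),
\end{equation}
where $\Dcal_\lambda(w)$ is the least asymptotic squared distance between $w$ and a recovery sequence for $w$. This defect does not depend on the images, and it vanishes under $(i)$. If $\overline\Lambda$ is second countable, then \eqref{eq:intro} holds simultaneously for all $\lambda$ and all $c$, unless $(\alpha,f)$ lies in a set covered by countably many Lipschitz hypersurfaces. In particular, for all but countably many weights, it holds almost surely under nondegenerate Gaussian noise. For convex regularizers there are no exceptions. A version of the formula holds even if the lower-level $\Gamma$-limits do not exist, and the pessimistic scheme, which evaluates the worst minimizer, has the same relaxation. Example~\ref{ex:sharp} shows that neither the exceptional hypersurfaces, nor the exceptional weights, nor the countability assumption can be dispensed with.

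Our second result says when the uncorrected extension is the right one. By Theorem~\ref{thm:char}, the identity $\overline\Ical(\lambda)=\Ical^{\rlx}(\lambda)$ holds for generic data and every weight if and only if the Moreau envelopes of the regularizers converge to those of some functional. This theorem contains \cite[Theorem~2.5]{DFKS23} as a special case. For convex regularizers, Mosco-convergence along one sequence of parameters turns out to be necessary and sufficient (Proposition~\ref{prop:convex}).

Finally, we exclude exceptional weights in three situations: when the weight is among the learned parameters, when $(i)$ holds and $\overline\Lambda\setminus\Lambda$ is countable, and when $(i)$ holds with limits that are positively homogeneous of a degree other than two. The second case includes all real intervals.

The proof of \eqref{eq:intro} starts from the device of adding a small multiple of the upper-level objective to the lower-level one, which goes back to Molodtsov \cite{Mol76}, see also Loridan \& Morgan \cite{LoM96}. In denoising, this perturbation is merely a change of $(\alpha,f)$, and it turns approximate minimizers into exact ones without increasing the loss. The resulting monotonicity leaves little room for exceptional points, much as in Struwe's monotonicity trick \cite{Str88}. To quantify this, we use the cone argument of Zaj\'\i\v cek \cite{Zaj78}.

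The paper is organized as follows. Section~\ref{sec:setting} fixes the framework and the notion of smallness. The relaxation formula is proved in Section~\ref{sec:relax}, the necessary and sufficient conditions in Section~\ref{sec:char}, and the results for a prescribed weight in Section~\ref{sec:fixed}.

\section{Setting up the framework}\label{sec:setting}

Let $\Omega\subset\R^n$ be non-empty, open and bounded, let $N\in\N$, and put $H:=L^2(\Omega)$ and $\Hbb:=L^2(\Omega;\R^N)$. In both spaces we write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the norm and the inner product. The training set consists of clean images $c\in\Hbb$ and noisy images $f\in\Hbb$. A functional $\Fcal$ on $H$ is applied to $u\in\Hbb$ via $\Fcal(u):=\sum_{j=1}^N\Fcal(u_j)$, and $\chi_A$ equals $0$ on $A$ and $\infty$ elsewhere.

The parameter set $\Lambda\neq\emptyset$ is a subset of a first countable topological space $X$. The notation $\lambda_k\to\lambda$ always refers to a sequence in $\Lambda$ with limit $\lambda\in\overline\Lambda$. As in \cite{DFKS23}, we assume throughout that
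\begin{equation}\label{H}\tag{H}
\Rcal_\lambda:H\to[0,\infty]\ \text{ is weakly lower semicontinuous and }\Rcal_\lambda\not\equiv\infty\quad\text{for all }\lambda\in\Lambda.
\end{equation}
For $z=(\alpha,f)\in Z:=(0,\infty)\times\Hbb$, $\lambda\in\Lambda$, and $u\in\Hbb$, let
\[
\Jcal^z_\lambda(u):=\norm{u-f}^2+\alpha\Rcal_\lambda(u),\qquad K^z_\lambda:=\argmin_{\Hbb}\Jcal^z_\lambda,\qquad \Ecal^z_\lambda(u):=\Jcal^z_\lambda(u)-\min_{\Hbb}\Jcal^z_\lambda .
\]
The sets $K_\lambda^z$ are non-empty and bounded by \eqref{H}. We omit $z$ when it is fixed. The optimistic and pessimistic upper-level functionals are
\[
\Ical(\lambda):=\inf_{w\in K_\lambda}\norm{w-c}^2,\qquad \Ical_+(\lambda):=\sup_{w\in K_\lambda}\norm{w-c}^2 .
\]
For $\lambda\in\overline\Lambda$, we set $\Ical^{\rlx}(\lambda):=\inf\{\liminf_k\Ical(\lambda_k):\lambda_k\to\lambda\}$ and define $\Ical_+^{\rlx}$ analogously.

Recall that $\Fcal_k$ $\Gamma$-converges weakly to $\Fcal$ if $\Fcal(u)\leq\liminf_k\Fcal_k(u_k)$ whenever $u_k\weakly u$, and every $u$ has a recovery sequence, that is, $u_k\weakly u$ with $\Fcal_k(u_k)\to\Fcal(u)$. One speaks of Mosco-convergence if, moreover, the recovery sequences can be chosen strongly convergent. Both notions carry over from $H$ to $\Hbb$, and a diagonal argument shows that Mosco-limits are weakly lower semicontinuous. The following conditions at a point $\lambda\in\overline\Lambda$ are assumed only where stated.
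\begin{itemize}
\item[(G$_\alpha$)] There is $\overline\Gcal_\lambda\not\equiv\infty$ such that $\Gcal_{\lambda_k}:=\norm{\cdot}^2+\alpha\Rcal_{\lambda_k}$ $\Gamma$-converges weakly to $\overline\Gcal_\lambda$ whenever $\lambda_k\to\lambda$.
\item[(M)] There is $\overline\Rcal_\lambda\not\equiv\infty$ such that $\Rcal_{\lambda_k}$ Mosco-converges to $\overline\Rcal_\lambda$ whenever $\lambda_k\to\lambda$.
\end{itemize}
Condition (M) implies (G$_\alpha$) for every $\alpha$, with $\overline\Gcal_\lambda=\norm{\cdot}^2+\alpha\overline\Rcal_\lambda$. Since $\Jcal_{\lambda_k}-\Gcal_{\lambda_k}$ is a fixed continuous affine function, (G$_\alpha$) is the standing assumption of \cite{DFKS23}, apart from the requirement that the limit be proper, which is there a consequence of $(ii)$. Under (G$_\alpha$), we define
\[
\overline\Jcal_\lambda:=\overline\Gcal_\lambda-2\ip{\cdot}{f}+\norm{f}^2,\qquad \overline K_\lambda:=\argmin_{\Hbb}\overline\Jcal_\lambda,\qquad\overline\Ical(\lambda):=\min_{w\in\overline K_\lambda}\norm{w-c}^2 .
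\]

We call $(\lambda_k,u_k)_k$ \emph{asymptotically minimizing at $\lambda$} if $\lambda_k\to\lambda$ and $\Ecal_{\lambda_k}(u_k)\to0$. Under (G$_\alpha$), the fundamental theorem of $\Gamma$-convergence \cite[Chapter~7]{Dal93} gives
\begin{equation}\label{eq:minconv}
\min\Jcal_{\lambda_k}\to\min\overline\Jcal_\lambda<\infty\qquad\text{whenever }\lambda_k\to\lambda.
\end{equation}
Asymptotically minimizing sequences are then bounded in $\Hbb$. Moreover, if $\lambda_k\to\lambda$ and $u_k\weakly w$, then
\begin{equation}\label{eq:recovery}
\Ecal_{\lambda_k}(u_k)\to0\quad\Longleftrightarrow\quad w\in\overline K_\lambda\ \text{ and }\ \Gcal_{\lambda_k}(u_k)\to\overline\Gcal_\lambda(w).
\end{equation}

Next, we specify the sense in which our exceptional sets are small.

\begin{definition}[Thin sets and admissible laws]
A Lipschitz hypersurface in a separable Hilbert space is a set $\{y+\psi(y)v:y\in v^\perp\}$, where $v$ is a unit vector and $\psi:v^\perp\to\R$ is Lipschitz. A set is \emph{thin} if it can be covered by countably many Lipschitz hypersurfaces. A Borel probability measure $\mu$ on $\Hbb$ is \emph{admissible} if its null sets are preserved under translation by the elements of some dense linear subspace.
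\end{definition}

By the Cameron--Martin theorem \cite{Bog98}, the law of $f=c+\eta$ is admissible whenever $\eta$ is a nondegenerate Gaussian vector in $\Hbb$ and $c$ is deterministic or independent of $\eta$. The first of the next two lemmas is the classical cone criterion, cf.~\cite{Zaj78}.

\begin{lemma}\label{lem:cone}
Let $S$ be a subset of a separable Hilbert space. Suppose that for each $y\in S$ there are a vector $v$ and $\delta>0$ such that $y+tv'\notin S$ whenever $0<t<\delta$ and $\norm{v'-v}<\delta$. Then $S$ is thin.
\end{lemma}

\begin{proof}
After decreasing $\delta$, we may take $\delta$ rational and $v\neq0$ from a fixed countable dense set. Hence $S$ is a countable union of sets $S'$ on which $(v,\delta)$ is constant and whose diameter is less than $\delta\norm{v}$. Let $y,y'\in S'$ and $y'-y=tv+p$ with $p\perp v$ and $t>0$. Then $t<\delta$, and the hypothesis with $v'=v+p/t$ gives $\norm{p}\geq\delta t$. Thus, on $S'$, the component along $v$ is a Lipschitz function of the component in $v^\perp$. This function has a Lipschitz extension to $v^\perp$.
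\end{proof}

\begin{lemma}\label{lem:sections}
Let $\mu$ be admissible and $\Sigma\subset\R\times\Hbb$ thin. For all but countably many $\alpha$, the section $\Sigma_\alpha:=\{f:(\alpha,f)\in\Sigma\}$ is meagre and $\mu$-null. Every thin subset of $\Hbb$ is meagre and $\mu$-null.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is a Lipschitz hypersurface, and hence closed. Lines whose direction is sufficiently close to the vector $v$ in its definition meet $\Sigma$ at most once. Among these directions there is a multiple of $(1,h)$ with $h$ in the dense subspace associated with $\mu$. The closed sets $\Sigma_\alpha-\alpha h$, $\alpha\in\R$, are then pairwise disjoint, so only countably many of them have positive measure or non-empty interior. Translating back proves the first claim. For a thin set $S\subset\Hbb$, apply it to $\R\times S$.
\end{proof}

\section{Identifying the relaxation}\label{sec:relax}

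For $\lambda\in\overline\Lambda$, define
\[
\widehat\Ical(\lambda):=\inf\Bigl\{\liminf_{k\to\infty}\norm{u_k-c}^2:(\lambda_k,u_k)_k\text{ is asymptotically minimizing at }\lambda\Bigr\}.
\]
Clearly, $\widehat\Ical\leq\Ical^{\rlx}\leq\Ical^{\rlx}_+$. If (G$_\alpha$) holds at $\lambda$, the \emph{defect} of $w\in\Hbb$ is
\[
\Dcal_\lambda(w):=\inf\Bigl\{\liminf_{k\to\infty}\norm{u_k-w}^2:\lambda_k\to\lambda,\ u_k\weakly w,\ \Gcal_{\lambda_k}(u_k)\to\overline\Gcal_\lambda(w)\Bigr\}.
\]
It depends on the regularizers and on $\alpha$, but not on $f$ or $c$.

\begin{theorem}[Relaxation formula]\label{thm:main}
Assume \eqref{H}.
\begin{itemize}
\item[$(i)$] If $\overline\Lambda$ is second countable, there is a thin set $\Sigma\subset Z$ such that, for all $(\alpha,f)\in Z\setminus\Sigma$ and all $c\in\Hbb$,
\begin{equation}\label{eq:main}
\Ical^{\rlx}=\Ical_+^{\rlx}=\widehat\Ical\ \text{ on }\overline\Lambda\qquad\text{and}\qquad\inf_\Lambda\Ical=\inf_\Lambda\Ical_+=\inf_{\overline\Lambda}\widehat\Ical .
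\end{equation}
Without second countability, the same is true with the first identity restricted to any countable subset of $\overline\Lambda$ fixed in advance.
\item[$(ii)$] If $\Rcal_\lambda+\kappa\norm{\cdot}^2$ is convex for some $\kappa\geq0$ and all $\lambda\in\Lambda$, then \eqref{eq:main} holds for all $f,c\in\Hbb$ and all $\alpha$ with $\alpha\kappa<1$. Second countability is not needed here.
\item[$(iii)$] If {\rm(G$_\alpha$)} holds at $\lambda\in\overline\Lambda$, then, for all $f,c\in\Hbb$,
\begin{equation}\label{eq:defect}
\widehat\Ical(\lambda)=\min_{w\in\overline K_\lambda}\Bigl(\norm{w-c}^2+\Dcal_\lambda(w)\Bigr).
\end{equation}
If {\rm(M)} holds at $\lambda$, then $\Dcal_\lambda=0$ and $\widehat\Ical(\lambda)=\overline\Ical(\lambda)$.
\end{itemize}
\end{theorem}

The proof compares two quantities attached to a non-empty set $U\subset\Lambda$, namely
\begin{align*}
a_U(z,c)&:=\sup_{\eps>0}\,\inf\bigl\{\norm{u-c}:\lambda\in U,\ \Ecal^z_\lambda(u)\leq\eps\bigr\},\\
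b_U(z,c)&:=\inf_{\lambda\in U}\,\sup_{w\in K^z_\lambda}\norm{w-c}.
\end{align*}
Both are finite and $1$-Lipschitz in $c$, and $a_U\leq b_U$. For $\lambda\in\overline\Lambda$, we have
\begin{equation}\label{eq:local}
\widehat\Ical(\lambda)=\sup_V a_{V\cap\Lambda}(z,c)^2,\qquad\Ical^{\rlx}_+(\lambda)=\sup_V b_{V\cap\Lambda}(z,c)^2,
\end{equation}
where $V$ runs through any neighborhood base at $\lambda$. Indeed, ``$\geq$'' is immediate. For the converse in the first identity, take a decreasing neighborhood base $(V_k)_k$ and choose $\lambda_k\in V_k\cap\Lambda$ and $u_k$ with $\Ecal_{\lambda_k}(u_k)\leq1/k$ and $\norm{u_k-c}\leq a_{V_k\cap\Lambda}(z,c)+1/k$. This also shows that the infimum defining $\widehat\Ical(\lambda)$ is attained. The second identity is obtained in the same way.

The key point is that the inequality $a_U\leq b_U$ is reversed as soon as $z$ is moved towards $(0,c)$.

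\begin{lemma}\label{lem:nudge}
Let $z=(\alpha,f)\in Z$, $c\in\Hbb$, $t\in(0,1)$, and $z_t:=(1-t)z+t(0,c)$. Then $b_U(z_t,c)\leq a_U(z,c)$ for every non-empty $U\subset\Lambda$.
\end{lemma}

\begin{proof}
Expanding the squares gives
\begin{equation}\label{eq:nudge}
\Jcal_\lambda^{z_t}(u)=(1-t)\Jcal^z_\lambda(u)+t\norm{u-c}^2-t(1-t)\norm{f-c}^2 .
\end{equation}
Hence every $w\in K_\lambda^{z_t}$ and every $u\in\Hbb$ satisfy
\begin{equation}\label{eq:compare}
(1-t)\Ecal^z_\lambda(w)+t\norm{w-c}^2\leq(1-t)\Ecal^z_\lambda(u)+t\norm{u-c}^2 .
\end{equation}
Given $\eps>0$, choose $\lambda\in U$ and $u$ with $\Ecal^z_\lambda(u)\leq\eps$ and $\norm{u-c}\leq a_U(z,c)+\eps$. Since $\Ecal_\lambda^z(w)\geq0$, it follows that $b_U(z_t,c)^2\leq(a_U(z,c)+\eps)^2+\eps/t$. Now let $\eps\to0$.
\end{proof}

\begin{proposition}\label{prop:thin}
For every non-empty $U\subset\Lambda$, the set
\[
\Sigma_U:=\{z\in Z: a_U(z,c)<b_U(z,c)\text{ for some }c\in\Hbb\}
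\]
is thin.
\end{proposition}

\begin{proof}
By continuity in $c$, the set $\Sigma_U$ is the union of the countably many sets
\[
S=\{z\in Z:a_U(z,c)<p,\ b_U(z,c)>p+2\delta\},
\]
where $c$ ranges over a countable dense subset of $\Hbb$ and $p,\delta$ over the positive rationals. Fix such a set $S$ and $z=(\alpha,f)\in S$. If $t\in(0,1)$, $\norm{c'-c}<\delta$, and $z':=(1-t)z+t(0,c')$, then Lemma~\ref{lem:nudge}, applied with $c'$, yields
\[
b_U(z',c)\leq b_U(z',c')+\delta\leq a_U(z,c')+\delta\leq a_U(z,c)+2\delta<p+2\delta .
\]
Thus $z'\notin S$. Every vector $v'$ sufficiently close to $v:=(-\alpha,c-f)$ can be written as $v'=\theta(-\alpha,c'-f)$ with $\theta\in(0,2)$ and $\norm{c'-c}<\delta$. For $0<t<1/2$, we conclude that
\[
z+tv'=(1-t\theta)z+t\theta(0,c')\notin S .
\]
By Lemma~\ref{lem:cone}, $S$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(i)$ Let $\Sigma$ be the union of $\Sigma_\Lambda$ and of the sets $\Sigma_{V\cap\Lambda}$, where $V$ runs through a countable base of non-empty open subsets of $\overline\Lambda$. This set is thin by Proposition~\ref{prop:thin}. For $z\notin\Sigma$ and any $c$, \eqref{eq:local} gives $\widehat\Ical=\Ical_+^{\rlx}$, and $\Ical^{\rlx}$ lies between the two. Moreover,
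\[
a_\Lambda(z,c)^2\leq\inf_{\overline\Lambda}\widehat\Ical\leq\inf_\Lambda\Ical\leq\inf_\Lambda\Ical_+=b_\Lambda(z,c)^2,
\]
and the outer terms agree. In the first countable case, use countable neighborhood bases at the prescribed points instead.\smallskip

$(ii)$ The functional $\Jcal_\lambda-(1-\alpha\kappa)\norm{\cdot}^2$ is convex. Therefore $K_\lambda=\{w_\lambda\}$ is a singleton and $\Ecal_\lambda(u)\geq(1-\alpha\kappa)\norm{u-w_\lambda}^2$ for all $u$. This implies $a_U(z,c)=b_U(z,c)$ for all $U$ and $c$, and we conclude as before.\smallskip

$(iii)$ If $u_k\weakly w$, then
\begin{equation}\label{eq:split}
\norm{u_k-c}^2=\norm{w-c}^2+\norm{u_k-w}^2+o(1).
\end{equation}
By \eqref{eq:recovery}, recovery sequences for any $w\in\overline K_\lambda$ are asymptotically minimizing, so that $\widehat\Ical(\lambda)\leq\norm{w-c}^2+\Dcal_\lambda(w)$. Conversely, take an asymptotically minimizing sequence with $\norm{u_k-c}^2\to\widehat\Ical(\lambda)$. It is bounded, so we may assume that $u_k\weakly w$. By \eqref{eq:recovery}, $w\in\overline K_\lambda$ and $(u_k)_k$ is a recovery sequence for $w$. Then \eqref{eq:split} gives $\widehat\Ical(\lambda)\geq\norm{w-c}^2+\Dcal_\lambda(w)$, which proves \eqref{eq:defect}. Under (M), strongly convergent recovery sequences for $\overline\Rcal_\lambda$ are also recovery sequences for $\overline\Gcal_\lambda$, whence $\Dcal_\lambda=0$.
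\end{proof}

\begin{corollary}\label{cor:main}
Let $\overline\Lambda$ be second countable, $\Sigma$ as in Theorem~\ref{thm:main}, $(\alpha,f)\in Z\setminus\Sigma$, and $\lambda\in\overline\Lambda$.
\begin{itemize}
\item[$(i)$] Under {\rm(G$_\alpha$)} at $\lambda$, one has $\overline\Ical(\lambda)=\Ical^{\rlx}(\lambda)$ for all $c$ if and only if $\Dcal_\lambda$ vanishes on $\overline K_\lambda$.
\item[$(ii)$] Under {\rm(M)} at $\lambda$, one has $\overline\Ical(\lambda)=\Ical^{\rlx}(\lambda)$ for all $c$. Moreover, for each $w\in\overline K_\lambda$ there are $\lambda_k\to\lambda$ with $\sup_{v\in K_{\lambda_k}}\norm{v-w}\to0$.
\end{itemize}
Given an admissible $\mu$, the excluded images $f$ form a meagre $\mu$-null set for all but countably many $\alpha$.
\end{corollary}

\begin{proof}
Sufficiency in $(i)$ and the first claim of $(ii)$ follow from \eqref{eq:main} and \eqref{eq:defect}. Now let $w\in\overline K_\lambda$ and choose $c=w$, so that $\overline\Ical(\lambda)=0$. If $\Ical^{\rlx}(\lambda)=0$, then \eqref{eq:defect} forces $\Dcal_\lambda(w)=0$, and $\Ical_+^{\rlx}(\lambda)=0$ provides the sequence in $(ii)$. The last statement is Lemma~\ref{lem:sections}.
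\end{proof}

\begin{remark}[Exceptional data]
Under (G$_\alpha$), formula \eqref{eq:defect} has a meaning for \emph{every} $z$. If $\Ical_t$ denotes the upper-level functional associated with $z_t$ and $c$, then
\[
\widehat\Ical(\lambda)=\lim_{t\downarrow0}\Ical_t^{\rlx}(\lambda).
\]
Indeed, $\Ical_t^{\rlx}\leq\widehat\Ical$ by Lemma~\ref{lem:nudge} and \eqref{eq:local}. By \eqref{eq:minconv}, the sets $K^z_{\lambda'}$ are uniformly bounded for $\lambda'$ near $\lambda$. Taking $u\in K_{\lambda'}^z$ in \eqref{eq:compare} thus gives $\Ecal^z_{\lambda'}\leq Ct/(1-t)$ on $K^{z_t}_{\lambda'}$, with $C$ independent of $t$ and $\lambda'$. Together with \eqref{eq:local}, this yields $\liminf_{t\downarrow0}\Ical_t^{\rlx}(\lambda)\geq\widehat\Ical(\lambda)$.
\end{remark}

The defect appears already for the simplest space-dependent parameters.

\begin{example}[Learning where to regularize]\label{ex:space}
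Let $N=1$, let $X$ be the closed unit ball of $L^\infty(\Omega)$ with the weak$^*$ topology, and let $\Lambda$ consist of the $\{0,1\}$-valued functions, so that $\overline\Lambda=\{\lambda:0\leq\lambda\leq1\}$. Consider $\Rcal_\lambda(u)=\int_\Omega\lambda u^2\dx$, and put $\beta:=\alpha/(1+\alpha)$ and $q_\lambda:=1-\beta\lambda$. If $\lambda_k\to\lambda$, $u_k\weakly w$, and $v:=w/q_\lambda$, then
\[
\Gcal_{\lambda_k}(u_k)=\int_\Omega\frac{u_k^2}{q_{\lambda_k}}\dx=\int_\Omega\frac{(u_k-q_{\lambda_k}v)^2}{q_{\lambda_k}}\dx+\int_\Omega\frac{w^2}{q_\lambda}\dx+o(1).
\]
Hence (G$_\alpha$) holds with $\overline\Gcal_\lambda(w)=\int_\Omega w^2/q_\lambda\dx$, and the recovery sequences are exactly those with $u_k-q_{\lambda_k}v\to0$ strongly. Since $\lambda_k^2=\lambda_k$, we obtain $\Dcal_\lambda(w)=\beta^2\int_\Omega\lambda(1-\lambda)v^2\dx$. In particular, (M) fails on $\overline\Lambda\setminus\Lambda$. As $\overline K_\lambda=\{q_\lambda f\}$, Theorem~\ref{thm:main}\,$(ii)$ and $(iii)$ give, for all data,
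\[
\Ical^{\rlx}(\lambda)=\overline\Ical(\lambda)+\beta^2\int_\Omega\lambda(1-\lambda)f^2\dx .
\]
\end{example}

We close this section by showing that the exceptions in Theorem~\ref{thm:main}\,$(i)$ are unavoidable, even when (M) holds everywhere.

\begin{example}[Sharpness]\label{ex:sharp}
a) Let $N=1$, let $W\neq\{0\}$ be a finite-dimensional subspace of $H$ with orthogonal projection $P$, and let $Y\subset W$ be a closed ball. Take any $L$-Lipschitz function $\psi:Y\to(0,\infty)$, with $L>0$, and set $\rho:=2/L$ and $A:=\{0\}\cup\{u\in W:\norm{u}=\rho\}$. On $\Lambda=Y\times(0,1]\subset X=Y\times[0,1]$, define
\[
\Rcal_{(y,s)}(u):=C-(\psi(y)+s)\norm{u}^2+2\ip{y}{u}+\chi_A(u),
\]
with $C$ so large that these functionals are nonnegative. Since $A$ is compact, \eqref{H} and (M) hold, and the Mosco-limits are given by the same formula. Suppose that
\begin{equation}\label{eq:graph}
g:=Pf/\alpha\in Y\qquad\text{and}\qquad 1/\alpha=\psi(g).
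\end{equation}
For $u\in A$, we then have
\[
\alpha^{-1}\bigl(\Jcal_{(y,s)}(u)-\Jcal_{(y,s)}(0)\bigr)=(\psi(g)-\psi(y)-s)\norm{u}^2-2\ip{g-y}{u}.
\]
The minimum of the right-hand side over $A\setminus\{0\}$ is at most $(L\rho^2-2\rho)\norm{g-y}-s\rho^2=-s\rho^2$. Hence $0$ is not a minimizer if $s>0$, whereas $\overline K_{(g,0)}=A$. For $c=0$, this means that
\[
\Ical^{\rlx}\equiv\rho^2\qquad\text{and}\qquad\widehat\Ical(g,0)=\overline\Ical(g,0)=0 .
\]
Thus $\Sigma$ must contain the set \eqref{eq:graph}. In the coordinates $(1/\alpha,f/\alpha)$, this is the graph of an arbitrary positive Lipschitz function of finitely many variables.\smallskip

b) If $\psi\equiv1/\alpha_0$, then \eqref{eq:main} fails at the weight $\alpha_0$ for all $f$ with $Pf\in\alpha_0Y$, a set with non-empty interior. Form the topological sum of these families over all balls $Y$ centered at $0$ with integer radius and all $\alpha_0$ in a given countable set. The parameter space is second countable, and each of the given weights is exceptional for every $f$.\smallskip

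c) If the sum in b) is taken over all $\alpha_0>0$, the parameter space is still metrizable, but the first identity in \eqref{eq:main} fails for every $z\in Z$ when $c=0$. So second countability cannot be omitted.
\end{example}

\section{Characterizing the validity of the extension}\label{sec:char}

Corollary~\ref{cor:main}\,$(i)$ involves the limit minimizers for the given data. We now look for a condition on the regularizers alone. For $\Fcal:H\to[0,\infty]$, let
\[
M_\alpha\Fcal(f):=\inf_{u\in H}\bigl(\norm{u-f}^2+\alpha\Fcal(u)\bigr)
\]
be its (rescaled) Moreau envelope, and consider the following condition at $\lambda\in\overline\Lambda$.
\begin{itemize}
\item[(W)] There is $\overline\Rcal:H\to[0,\infty]$, $\overline\Rcal\not\equiv\infty$, such that $M_\alpha\Rcal_{\lambda_k}(f)\to M_\alpha\overline\Rcal(f)$ for all $\alpha>0$ and $f\in H$ whenever $\lambda_k\to\lambda$.
\end{itemize}
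For indicator functions, this is Wijsman convergence of the underlying sets. By \eqref{eq:minconv}, (M) implies (W) with the weakly lower semicontinuous functional $\overline\Rcal=\overline\Rcal_\lambda$.

\begin{theorem}[Necessary and sufficient condition]\label{thm:char}
Suppose that {\rm(G$_\alpha$)} holds at $\lambda\in\overline\Lambda$ for every $\alpha>0$. Call $(\alpha,f)$ \emph{regular} if $\overline\Ical(\lambda)=\Ical^{\rlx}(\lambda)$ for all $c$. The following are equivalent.
\begin{itemize}
\item[$(i)$] For $N=1$, the regular pairs are dense in $Z$.
\item[$(ii)$] Condition {\rm(W)} holds at $\lambda$.
\item[$(iii)$] For every $N$ and every $\alpha$, the pair $(\alpha,f)$ is regular for all $f$ outside a meagre subset of $\Hbb$.
\end{itemize}
If {\rm(W)} holds with a weakly lower semicontinuous $\overline\Rcal$, then $(\alpha,f)$ is regular whenever $\norm{\cdot-f}^2+\alpha\overline\Rcal$ has a unique minimizer in $\Hbb$. For each $\alpha$, this is the case for all $f$ outside a thin subset of $\Hbb$.
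\end{theorem}

The last part contains \cite[Theorem~2.5]{DFKS23}. Indeed, only boundary points matter there, because for $\lambda\in\Lambda$ condition (M) gives $\Ical(\lambda)=\overline\Ical(\lambda)=\widehat\Ical(\lambda)\leq\Ical^{\rlx}(\lambda)\leq\Ical(\lambda)$.

Since (W) provides no liminf inequality along weakly convergent sequences, strong convergence of minimizers has to be obtained from the minimal values alone.

\begin{lemma}\label{lem:wellposed}
Assume {\rm(W)} at $\lambda$ and let $(\alpha,f)\in Z$. Suppose that all minimizing sequences of $\widetilde\Jcal:=\norm{\cdot-f}^2+\alpha\overline\Rcal$ in $\Hbb$ converge strongly to the same point $w$. Then $u_k\to w$ strongly for every sequence $(\lambda_k,u_k)_k$ that is asymptotically minimizing at $\lambda$.
\end{lemma}

\begin{proof}
For $s\in[0,1/2]$ and any functional $\Fcal$, we have
\[
\norm{u-f}^2+\alpha\Fcal(u)-s\norm{u-w}^2=(1-s)\Bigl(\Bigl\|u-\frac{f-sw}{1-s}\Bigr\|^2+\frac{\alpha}{1-s}\Fcal(u)\Bigr)-\frac{s}{1-s}\norm{f-w}^2 .
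\]
Applying (W) to each component, we find that
\[
\inf\bigl(\Jcal_{\lambda_k}-s\norm{\cdot-w}^2\bigr)\to m(s):=\inf\bigl(\widetilde\Jcal-s\norm{\cdot-w}^2\bigr)\in\R .
\]
As $\Jcal_{\lambda_k}(u_k)\to m(0)$, it follows that $s\limsup_k\norm{u_k-w}^2\leq m(0)-m(s)$. For $s>0$, choose $v_s$ with
\[
\widetilde\Jcal(v_s)-s\norm{v_s-w}^2\leq m(s)+s^2\leq m(0)+s^2 .
\]
Then $m(0)-m(s)\leq s\norm{v_s-w}^2+s^2$, and therefore
\begin{equation}\label{eq:vs}
\limsup_{k\to\infty}\norm{u_k-w}^2\leq\norm{v_s-w}^2+s .
\end{equation}
The family $(v_s)_s$ is bounded, because $\norm{v_s-f}^2-\frac12\norm{v_s-w}^2\leq m(0)+1$. Consequently $\widetilde\Jcal(v_s)\to m(0)$ as $s\downarrow0$, and $v_s\to w$ by hypothesis. Letting $s\downarrow0$ in \eqref{eq:vs} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
In the situation of Lemma~\ref{lem:wellposed}, \eqref{eq:recovery} gives $\overline K_\lambda=\{w\}$, and $\Ical(\lambda_k)\to\norm{w-c}^2$ whenever $\lambda_k\to\lambda$. Thus $(\alpha,f)$ is regular whenever the lemma applies. The implication $(iii)\Rightarrow(i)$ is trivial.\smallskip

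\textit{Step 1: $(i)\Rightarrow(ii)$.} By \eqref{eq:minconv}, the limit $e(\alpha,f):=\lim_kM_\alpha\Rcal_{\lambda_k}(f)$ is finite and independent of the sequence $\lambda_k\to\lambda$. Define
\[
\overline\Rcal(u):=\inf\Bigl\{\liminf_{k\to\infty}\Rcal_{\lambda_k}(u_k):\lambda_k\to\lambda,\ u_k\to u\text{ strongly}\Bigr\}.
\]
Testing $M_\alpha\Rcal_{\lambda_k}(f)$ with such sequences shows that $e(\alpha,f)\leq M_\alpha\overline\Rcal(f)$. Now let $(\alpha,f)$ be regular, pick $w\in\overline K_\lambda$, and take $c=w$. Then $\Ical^{\rlx}(\lambda)=0$, so there are $\lambda_k\to\lambda$ and $w_k\in K_{\lambda_k}$ with $w_k\to w$ strongly. Hence
\[
e(\alpha,f)=\norm{w-f}^2+\alpha\lim_{k\to\infty}\Rcal_{\lambda_k}(w_k)\geq M_\alpha\overline\Rcal(f).
\]
In particular, $\overline\Rcal\not\equiv\infty$, and $e(\alpha,f)=M_\alpha\overline\Rcal(f)$ on a dense subset of $Z$. After subtracting $\norm{f}^2$, both sides are finite concave functions of $(\alpha,f)$, bounded below by $-\norm{f}^2$. They are therefore continuous and agree everywhere.\smallskip

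\textit{Step 2: $(ii)\Rightarrow(iii)$.} Fix $N$ and $\alpha$. The function
\[
\phi(f):=\sup_{u\in\Hbb}\bigl(2\ip{u}{f}-\norm{u}^2-\alpha\overline\Rcal(u)\bigr)\leq\norm{f}^2
\]
is convex and continuous on $\Hbb$. By Asplund's theorem \cite{Asp68}, such a function is Fr\'echet differentiable on a dense $G_\delta$ set. Let $f$ be a point of this set and $2w:=\nabla\phi(f)$. We use the usual \v Smulian argument. If $\widetilde\Jcal(v)\leq\inf\widetilde\Jcal+\eps$, then $\phi(f+h)\geq\phi(f)-\eps+2\ip{v}{h}$ for all $h$. Taking the supremum over $\norm{h}=r$ gives $2r\norm{v-w}\leq\eps+o(r)$ as $r\downarrow0$, where the last term does not depend on $v$ or $\eps$. Thus all minimizing sequences of $\widetilde\Jcal$ converge strongly to $w$, and Lemma~\ref{lem:wellposed} applies.\smallskip

\textit{Step 3: Weakly lower semicontinuous limits.} In this case $\widetilde\Jcal$ has minimizers. If $w$ is the only one, then every minimizing sequence $(v_k)_k$ converges weakly to $w$. Both summands of $\widetilde\Jcal$ are weakly lower semicontinuous and their sum converges, so $\norm{v_k-f}\to\norm{w-f}$. The convergence is therefore strong, and Lemma~\ref{lem:wellposed} applies. Finally, if $w$ and $w'$ are minimizers for the data $f$ and $f'$, adding the two minimality inequalities gives
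\begin{equation}\label{eq:monotone}
\ip{w-w'}{f-f'}\geq0 .
\end{equation}
By Zaj\'\i\v cek's theorem \cite{Zaj78}, a monotone operator on a separable Hilbert space is multivalued only on a thin set.
\end{proof}

\begin{example}[(W) is weaker than (M)]
Let $a,e_1,e_2,\ldots\in H$ be orthonormal, $\Lambda=\{1/k:k\in\N\}\subset\R$, and $\Rcal_{1/k}=\chi_{\{a,-a,e_k\}}$. At $\lambda=0$, condition (G$_\alpha$) holds for all $\alpha$ with $\overline\Gcal_0=1+\chi_{\{0,a,-a\}}$. No subsequence of the regularizers Mosco-converges, since the limit would have to vanish at $0$, where no strongly convergent recovery sequence exists. However,
\[
M_\alpha\Rcal_{1/k}(f)=\norm{f}^2+1-2\max\{|\ip{f}{a}|,\ip{f}{e_k}\}\to\norm{f}^2+1-2|\ip{f}{a}|,
\]
so (W) holds with $\overline\Rcal=\chi_{\{a,-a\}}$. By Theorem~\ref{thm:char}, $\overline\Ical(0)=\Ical^{\rlx}(0)$ whenever $\ip{f_j}{a}\neq0$ for all $j$.
\end{example}

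For convex regularizers, there is a characterization that involves a single weight and no exceptional data. We use Attouch's theorem \cite[Theorems~3.26 and~3.66]{Att84}. It states that, for proper, convex, lower semicontinuous functionals $\Fcal_k,\Fcal$ on a Hilbert space, Mosco-convergence is equivalent to each of the following:
\begin{itemize}
\item[(A1)] $M_\alpha\Fcal_k\to M_\alpha\Fcal$ pointwise for every $\alpha>0$;
\item[(A2)] every $(u,p)\in\partial\Fcal$ is the strong limit of pairs $(u_k,p_k)\in\partial\Fcal_k$ with $\Fcal_k(u_k)\to\Fcal(u)$.
\end{itemize}

\begin{proposition}[Convex regularizers]\label{prop:convex}
Let all regularizers be convex and $\lambda\in\overline\Lambda$. Then {\rm(W)} and {\rm(M)} at $\lambda$ are equivalent. Moreover, if {\rm(G$_\alpha$)} holds at $\lambda$ for one fixed $\alpha$, the following are equivalent for this weight.
\begin{itemize}
\item[$(i)$] $\overline\Ical(\lambda)=\Ical^{\rlx}(\lambda)$ for all $N\in\N$ and all $f,c\in\Hbb$.
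\item[$(ii)$] $(\Rcal_{\lambda_k})_k$ Mosco-converges for at least one sequence $\lambda_k\to\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Under (W), the functions $M_\alpha\overline\Rcal$ are convex as limits of convex functions. The strongly lower semicontinuous envelope of $\overline\Rcal$ equals $\sup_\alpha\alpha^{-1}M_\alpha\overline\Rcal$, so it is convex, and it has the same Moreau envelopes as $\overline\Rcal$. Hence (M) follows from (A1).

If $(ii)$ holds, then strongly convergent recovery sequences along $(\lambda_k)_k$ show that $\Dcal_\lambda=0$ for every $N$. Theorem~\ref{thm:main}\,$(ii)$ and $(iii)$ then give $(i)$.

Conversely, assume $(i)$. For $\lambda'\in\Lambda$ and $\theta\in(0,1)$,
\[
\Gcal_{\lambda'}(\theta u+(1-\theta)v)+\theta(1-\theta)\norm{u-v}^2\leq\theta\Gcal_{\lambda'}(u)+(1-\theta)\Gcal_{\lambda'}(v).
\]
Inserting recovery sequences shows that $\overline\Gcal_\lambda$ satisfies the same inequality. Thus $\overline\Rcal:=(\overline\Gcal_\lambda-\norm{\cdot}^2)/\alpha$ is convex, and it is also proper and lower semicontinuous. For $f\in H$, let $P_{\lambda'}f$ and $Pf$ be the minimizers of $\norm{\cdot-f}^2+\alpha\Rcal_{\lambda'}$ and $\norm{\cdot-f}^2+\alpha\overline\Rcal$. These proximal maps are $1$-Lipschitz.

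Take a dense sequence $(f_j)_j$ in $H$ and a decreasing neighborhood base $(V_k)_k$ at $\lambda$. By $(i)$ with $N=k$, noisy images $(f_1,\dots,f_k)$, and clean images $(Pf_1,\dots,Pf_k)$, there is $\lambda_k\in V_k\cap\Lambda$ with $\norm{P_{\lambda_k}f_j-Pf_j}\leq1/k$ for $j\leq k$. Hence $P_{\lambda_k}f\to Pf$ strongly for all $f\in H$, and \eqref{eq:minconv} yields $\Rcal_{\lambda_k}(P_{\lambda_k}f)\to\overline\Rcal(Pf)$. Given $(u,p)\in\partial\overline\Rcal$, put $f:=u+\alpha p/2$, so that $Pf=u$. The pairs $u_k:=P_{\lambda_k}f$ and $p_k:=2(f-u_k)/\alpha$ satisfy (A2), which proves $(ii)$.
\end{proof}

\section{Prescribing the weight}\label{sec:fixed}

Theorem~\ref{thm:main} does not say which weights are exceptional, and by Example~\ref{ex:sharp}\,b) the value $\alpha=1$ may be one of them. Here we give conditions under which every weight can be used. The first applies to families of the form $\Rcal_{(\beta,\lambda')}=\beta\Rcal_{\lambda'}$ with $\beta\in(0,\infty)$, and requires no convergence of the regularizers.

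\begin{corollary}[Learned weights]
Let $\overline\Lambda$ be second countable. Suppose that for each $\beta>0$ there is a homeomorphism $T_\beta$ of $\overline\Lambda$ with $T_\beta(\Lambda)=\Lambda$ and $\Rcal_{T_\beta\lambda}=\beta\Rcal_\lambda$ for $\lambda\in\Lambda$. Then \eqref{eq:main} holds for all $\alpha$ and $c$, provided that $f$ lies outside a meagre set that is null for every admissible measure.
\end{corollary}

\begin{proof}
Since $\Jcal_\lambda^{(\alpha\beta,f)}=\Jcal_{T_\beta\lambda}^{(\alpha,f)}$, the set of those $f$ for which \eqref{eq:main} fails for some $c$ does not depend on $\alpha$. It is therefore contained in every section $\Sigma_\alpha$, $\alpha>0$, and Lemma~\ref{lem:sections} applies.
\end{proof}

In Example~\ref{ex:sharp}, the minimizer that cannot be approximated is a convex combination of other minimizers. Under (M), this is the only obstruction apart from a thin set of images.

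\begin{theorem}[Fixed weight]\label{thm:fixed}
Let $\alpha>0$, and suppose that {\rm(M)} holds at every point of $\overline\Lambda$.
\begin{itemize}
\item[$(i)$] If $\overline\Lambda\setminus\Lambda$ is countable, then $\overline\Ical=\Ical^{\rlx}$ on $\overline\Lambda$ for all $c$ and all $f$ outside a thin subset of $\Hbb$.
\item[$(ii)$] If $\overline\Lambda$ is second countable, there is a thin set $S\subset\Hbb$ with the following property. Whenever $f\notin S$, $\lambda\in\overline\Lambda$, and $w\in\overline K_\lambda$ is an extreme point of the closed convex hull of $\overline K_\lambda$, there are $\lambda_k\to\lambda$ and $w_k\in K_{\lambda_k}$ with $w_k\to w$ strongly.
\item[$(iii)$] Let $\overline\Lambda$ be second countable, and suppose that for each $\lambda\in\overline\Lambda\setminus\Lambda$ there is $p\neq2$ with $\overline\Rcal_\lambda(su)=s^p\overline\Rcal_\lambda(u)$ for all $s>0$ and $u\in H$. Then $\overline\Ical=\Ical^{\rlx}$ on $\overline\Lambda$ for all $c$ and all $f\notin S$.
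\end{itemize}
\end{theorem}

\begin{proof}
As noted after Theorem~\ref{thm:char}, $\overline\Ical=\Ical^{\rlx}$ on $\Lambda$ for all data. Part $(i)$ follows by applying that theorem at each boundary point.

For $(ii)$, we indicate the dependence on $f$ by a superscript and use the following compactness property, which is the argument behind \cite[Theorem~2.5]{DFKS23}.
\begin{itemize}
\item[(C)] If $\Fcal_k\geq0$ Mosco-converges to $\Fcal\not\equiv\infty$, $f_k\to f$ strongly, and $u_k$ minimizes $\norm{\cdot-f_k}^2+\alpha\Fcal_k$, then a subsequence of $(u_k)_k$ converges strongly to a minimizer of $\norm{\cdot-f}^2+\alpha\Fcal$.
\end{itemize}
Indeed, comparison with recovery sequences shows that the upper limit of the minimal values does not exceed the infimum of the limit functional. So a subsequence converges weakly to some $u$. The liminf inequalities for the two summands show that $u$ is a minimizer and that $\norm{u_k-f_k}\to\norm{u-f}$, which proves (C). Taking $\Fcal_k=\Fcal=\overline\Rcal_\lambda$, we see in particular that $\overline K^f_\lambda$ is strongly compact.

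Let $V$ and $B$ run through countable bases of open sets of $\overline\Lambda$ and $\Hbb$, respectively. Let $S_{V,B}$ be the set of all $f$ such that
\begin{itemize}
\item $K^f_{\lambda'}\cap B=\emptyset$ for all $\lambda'\in V\cap\Lambda$, and
\item for some $\lambda\in V$, there is $w\in\overline K_\lambda^f\cap B$ that is an extreme point of the closed convex hull of $\overline K^f_\lambda$.
\end{itemize}
The union $S$ of these sets has the asserted approximation property, so it remains to prove that each $S_{V,B}$ is thin.

Fix $f\in S_{V,B}$ with associated $\lambda$ and $w$, and consider the compact set $A:=\overline K^f_\lambda\setminus B$. If $w$ belonged to the closed convex hull of $A$, it would be an extreme point of this compact set, and Milman's converse of the Krein--Milman theorem would give $w\in A$, which is false. By strict separation and the boundedness of $A$, there are $h\in\Hbb$ and $\delta>0$ such that
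\begin{equation}\label{eq:separate}
\ip{h'}{w-u}\geq\delta\qquad\text{for all }u\in A\text{ and }\norm{h'-h}<\delta .
\end{equation}
We claim that there is $t_0>0$ with $\overline K_\lambda^{f+th'}\subset B$ whenever $0<t<t_0$ and $\norm{h'-h}<\delta$. Otherwise, there are $t_k\downarrow0$, $h_k$ with $\norm{h_k-h}<\delta$, and $u_k\in\overline K_\lambda^{f+t_kh_k}\setminus B$. By (C), we may assume that $u_k\to u\in A$. The monotonicity \eqref{eq:monotone} gives $\ip{h_k}{u_k-w}\geq0$, so that \eqref{eq:separate} leads to the contradiction
\[
\delta\leq\ip{h_k}{w-u}\leq\ip{h_k}{u_k-u}\to0 .
\]
Now let $f':=f+th'$ with $t$ and $h'$ as in the claim, and let $\lambda_k\to\lambda$. By (C), any choice of elements of $K^{f'}_{\lambda_k}$ has a strong cluster point in $\overline K^{f'}_\lambda\subset B$. Hence $K_{\lambda_k}^{f'}$ meets $B$ for some $k$ with $\lambda_k\in V$, and $f'\notin S_{V,B}$. Lemma~\ref{lem:cone} shows that $S_{V,B}$ is thin.

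For $(iii)$, let $\lambda\in\overline\Lambda\setminus\Lambda$ and $w\in\overline K_\lambda$. Differentiating $s\mapsto\overline\Jcal_\lambda(sw)$ at $s=1$ gives $2\ip{w-f}{w}+p\alpha\overline\Rcal_\lambda(w)=0$, and therefore
\[
(p-2)\norm{w}^2-2(p-1)\ip{w}{f}+p\norm{f}^2=p\min\overline\Jcal_\lambda .
\]
Since $p\neq2$, the set $\overline K_\lambda$ lies on a sphere, and all its elements are extreme points of its closed convex hull. By $(ii)$, $\Ical^{\rlx}(\lambda)\leq\overline\Ical(\lambda)$ for $f\notin S$. The reverse inequality holds because $\overline\Ical=\widehat\Ical$ under (M).
\end{proof}

\begin{remark}
Part $(i)$ applies whenever $\Lambda$ is an interval, as in all four applications of \cite{DFKS23}. Once the Mosco-limits are known and proper, the extension is thus almost surely the relaxation under nondegenerate Gaussian noise, and no uniqueness has to be verified. Part $(iii)$ allows uncountably many boundary points. It covers, for example, $0$-homogeneous limits such as the number of nonzero coefficients in an orthonormal basis.
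\end{remark}

\end{document}
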